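\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Charged boson stars\\ up to and beyond the critical charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study standing waves of the Einstein-Maxwell-Klein-Gordon system with mass $m$, charge $q$ and a nonnegative quartic self-interaction. In our units, electric repulsion cancels Newtonian attraction when $|q|=m$. For every $|q|\le m$ we prove that there are asymptotically flat solutions with any prescribed central amplitude and number of nodes. Such solutions also exist for $|q|$ slightly larger than $m$, so the Newtonian critical charge is not the existence threshold. Without any symmetry assumption, we show that for $|q|\ge m$ every solution has a large redshift, and that for $|q|\ge\sqrt2\,m$ there is no solution.

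\textbf{Mathematics Subject Classification 2020:} 83C22, 35Q75, 34B40, 35B50
\end{abstract}

\section{Introduction}

Boson stars are localized states of a complex scalar field bound by gravity \cite{Kaup,RB,LP}. When the field is charged, gravity has to overcome the electric repulsion, and it is natural to ask for which charges this is possible.

We consider a spacetime metric $\mathbf g$, a gauge potential $A$ with field $F=dA$, and a matter field $\psi$. In units with $4\pi G=1$ the Lagrangian density is
\[
\mathcal L=\frac14R_{\mathbf g}-\frac14F_{\alpha\beta}F^{\alpha\beta}-\frac12\overline{D_\alpha\psi}\,D^\alpha\psi-W(|\psi|),\qquad D=\nabla+iqA,
\]
where
\[
W(s)=\frac{m^2}{2}s^2+\frac\lambda4s^4,\qquad m>0,\quad\lambda\ge0 .
\]
We look for a standing wave in a static spacetime $\mathbf R\times\Sigma$ with a purely electrostatic field:
\[
\mathbf g=-a^2dt^2+h,\qquad \psi=u(x)e^{-i\omega t},\qquad A=\phi(x)\,dt .
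\]
Here $a>0$, $u$ and $\phi$ are real functions on the Riemannian $3$-manifold $(\Sigma,h)$. Set
\[
v=\omega-q\phi,\qquad \mu=v/a,\qquad \mathbf E=-\nabla\phi/a ,
\]
so that $\mu$ is the frequency measured by a static observer. The field equations become
\begin{subequations}\label{sys}
\begin{align}
&\dv(a\nabla u)=a\,(m^2+\lambda u^2-\mu^2)\,u,\label{sys1}\\
&\dv\mathbf E=q\mu u^2,\label{sys2}\\
&\Delta a=a\left(|\mathbf E|^2+2\mu^2u^2-2W(u)\right),\label{sys3}\\
&\mathrm{Ric}_h-a^{-1}\nabla^2a=2\nabla u\otimes\nabla u-2\mathbf E\otimes\mathbf E+\left(|\mathbf E|^2+2W(u)\right)h.
\end{align}
\end{subequations}
By a \emph{boson star} we mean a smooth solution with $u\not\equiv0$, on a connected noncompact manifold $\Sigma$ without boundary, which satisfies
\[
a\to1,\qquad \phi\to0,\qquad u\to0\qquad\text{at infinity}
\]
and the usual bound state condition $|\omega|\le m$. The symmetries of (\ref{sys}) allow us to assume $q\ge0$ and $\omega\ge0$ in the proofs.

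The Newtonian force between two distant particles is proportional to $m^2-q^2$. Jetzer and van der Bij \cite{JvdB} computed charged boson stars for $|q|<m$ and, on the basis of this balance, identified $|q|=m$ as the critical charge. Later computations \cite{PQRR,LA,BH} found solutions also for slightly larger charges. Our first result proves existence in the whole range $|q|\le m$ and beyond it.

\begin{theorem}\label{main}
Let $u_0>0$ and let $n\ge0$ be an integer. There exists $\delta>0$ such that, for every $q$ with
\[
|q|<m+\delta,
\]
system (\ref{sys}) has a spherically symmetric boson star on $\Sigma=\mathbf R^3$ with $u(0)=u_0$ and $0<\omega<m$, whose profile $u$ has exactly $n$ zeros. It is asymptotically flat, with finite mass and charge.
\end{theorem}

No smallness is required of $u_0$ or $\lambda$. In particular, for $|q|\le m$ there are infinitely many boson stars with each central amplitude.

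Our second result shows what survives of the Newtonian argument. It does not assume spherical symmetry.

\begin{theorem}\label{nogo}
\begin{enumerate}
\item[a)] If $m\le|q|<\sqrt2\,m$, then every boson star satisfies
\[
\inf_\Sigma a\le\frac{4m^2-2q^2}{4m^2-q^2}\le\frac23 .
\]
\item[b)] If $|q|\ge\sqrt2\,m$, then there is no boson star.
\end{enumerate}
\end{theorem}

Thus, for every $\lambda\ge0$, the supremum $q_*$ of the charges for which a boson star exists satisfies
\[
m<q_*\le\sqrt2\,m,
\]
and critical and supercritical stars are never close to flat space. We do not determine $q_*$. For $\lambda=0$ the computations in \cite{LA} suggest that it exceeds $m$ by a few percent.

Our starting point is an idea of d'Avenia, Pisani and Siciliano \cite{DPS} for the Klein-Gordon-Maxwell system in a bounded domain of flat space. They absorb the frequency into the electric potential and use the linearity of Gauss's law to bound the potential independently of $u$. When this bound is below the mass, the matter equation forces $u=0$. Here Gauss's law still gives $0\le v\le\omega$, but the quantity to be compared with $m$ is $v/a$, and $a$ is unknown. We therefore work with
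\begin{equation}\label{defw}
w=v^2-m^2a^2=a^2(\mu^2-m^2).
\end{equation}
For $q\ge m$, the bound on $v$ provides a barrier for $w$, and this proves Theorem \ref{nogo}. For $q\le m$, the function $w$ is monotone along the relevant radial solutions, and this is the basis of Theorem \ref{main}.

The closest rigorous result is due to Bizo\'n and Wasserman \cite{BW}, who proved the case $q=\lambda=0$ of Theorem \ref{main}. From them we take the scheme of shooting from the center, counting zeros, and using a massless limit to produce many zeros. The charge creates new difficulties. The electric field tends to increase $\mu$, a solution might end in an infinitely long throat, and at $q=m$ there is no Newtonian attraction at all. The first is controlled by a local form of Smarr's relation, identity (\ref{S2}) below. Lemma \ref{lemb} is a radial version of the mass-charge inequality of Gibbons and Hull \cite{GH}.

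To the best of our knowledge, the previous results on asymptotically flat charged boson stars are numerical or concern the weak field approximation (see also \cite{WT}). For $q=0$ and $\lambda>0$, Theorem \ref{main} gives the stars computed by Colpi, Shapiro and Wasserman \cite{CSW}.

Finally, we mention that rigorous perturbative constructions are known for two related problems: particle-like solutions of the Einstein-Dirac-Maxwell system with subcritical charge \cite{RN}, and charged hairy black holes with negative cosmological constant \cite{Z}.

\section{Radial setting}

We write $h=d\ell^2+r(\ell)^2d\Omega^2$, where $\ell$ is the distance from the center, and denote $d/d\ell$ by a prime. Let $E$ be the radial component of $\mathbf E$ and put
\[
K=u'^2+\mu^2u^2,\qquad \Pi=K-2W(u).
\]
System (\ref{sys}) is equivalent to
\begin{subequations}\label{rad}
\begin{align}
&(r^2au')'=r^2a\,(m^2+\lambda u^2-\mu^2)\,u,\label{equ}\\
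&v'=qaE,\qquad (r^2E)'=qr^2\mu u^2,\label{eqv}\\
&(r^2a')'=r^2a\,(E^2+2\mu^2u^2-2W),\label{eqa}\\
&(r'/a)'=-rK/a,\label{eqr}
\end{align}
\end{subequations}
together with the constraint
\begin{equation}\label{con}
2rr'\,\frac{a'}{a}=1-r'^2-r^2E^2+r^2\Pi .
\end{equation}
These equations are unchanged if $a$ and $v$ are multiplied by the same positive constant, and they do not contain $\omega$. So we fix $u_0>0$ and prescribe
\begin{equation}\label{data}
r=0,\quad r'=a=1,\quad u=u_0,\quad v=\alpha,\quad u'=a'=E=0\qquad\text{at }\ell=0,
\end{equation}
where $\alpha>0$ is the shooting parameter. The frequency will be recovered at infinity.

\begin{lemma}
Problem (\ref{rad}), (\ref{data}) has a unique analytic local solution. The functions $a,v,u$ are even, $r,E$ are odd, and (\ref{con}) holds. On compact intervals where $a>0$, and $r>0$ for $\ell>0$, the solution depends continuously on $(\alpha,m,q,\lambda)$.
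\end{lemma}

\begin{proof}
Integrate (\ref{rad}) from $0$, and insert the resulting expressions for $E$ and $a$ in the formulas for $a$, $v$ and $r$. We obtain a fixed point equation for $(r/\ell,a,v,u,u')$. In the space of bounded holomorphic functions on $\{|\ell|<d\}$, its Lipschitz constant is $O(d)$ near the constant data, locally uniformly in the parameters. The contraction principle gives the solution, and uniqueness gives the parity. For $r,a>0$ the system is regular.

From (\ref{equ}) and (\ref{eqv}) we have
\begin{equation}\label{Pi}
\mu'=qE-\mu\frac{a'}a,\qquad \Pi'=-2\Big(\frac{a'}a+\frac{2r'}r\Big)u'^2+2\mu\mu'u^2 .
\end{equation}
Using these formulas, one finds that both sides of (\ref{con}) have derivative
\[
-2\frac{a'}a(r'^2+r^2K)+2rr'(E^2+2\mu^2u^2-2W).
\]
Both vanish at $0$.
\end{proof}

Note that (\ref{rad}) remains regular at points where $r'=0$. Let $[0,\ell_\alpha)$ be the maximal interval on which the solution exists with $a>0$ and $r'>0$. On it we have $v\ge\alpha$ and $E\ge0$, by (\ref{eqv}). The zeros of $u$ are simple, and we denote their number in $[0,\ell_\alpha)$ by $N(\alpha)\le\infty$. By continuous dependence, $N$ is lower semicontinuous.

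We introduce
\[
J=\int_0^\ell r^2\mu u^2,\qquad H=\int_0^\ell r^2a\Big(u'^2+\frac\lambda2u^4\Big),\qquad S=r^2a'-vJ,\qquad b=r'+rE .
\]
Thus $r^2E=qJ$.

\begin{lemma}
The following identities hold:
\begin{align}
&S'=r^2a\,(\mu^2u^2-2W),\label{S1}\\
&S+r^2auu'=H,\label{S2}\\
&w'=-\frac{2a}{r^2}\left(m^2S+(m^2-q^2)vJ\right),\label{w}\\
&\mu'=-\frac1{r^2}\Big(\frac{\mu S}a+(\mu^2-q^2)J\Big),\label{mu}\\
&2rr'\Big(\frac{a'}a-E\Big)=1-b^2+r^2\Pi,\label{Z}\\
&2rb'=1-b^2-r^2\left(u'^2+(q-\mu)^2u^2+2W-q^2u^2\right),\label{b}\\
&(rar')'=a\,(1-r^2E^2-2r^2W),\label{tang}\\
&\left(r(1-r'^2)\right)'=r^2r'\,(E^2+K+2W).\label{mass}
\end{align}
\end{lemma}

\begin{proof}
Since $(vJ)'=r^2a(E^2+\mu^2u^2)$, equation (\ref{eqa}) gives (\ref{S1}). By (\ref{equ}),
\begin{equation}\label{uu}
(r^2auu')'=r^2a\left(u'^2+(m^2+\lambda u^2-\mu^2)u^2\right),
\end{equation}
and adding this to (\ref{S1}) we get (\ref{S2}). Identities (\ref{w}) and (\ref{mu}) follow from $a'=(S+vJ)/r^2$ and $v'=q^2aJ/r^2$. Identity (\ref{Z}) is a rearrangement of (\ref{con}).

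Equation (\ref{eqr}) reads $r''=r'a'/a-rK$. Hence
\[
b'=r'\Big(\frac{a'}a-E\Big)-rK+qr\mu u^2,
\]
and (\ref{Z}) gives (\ref{b}). The same expression for $r''$ and (\ref{con}) give (\ref{tang}) and (\ref{mass}).
\end{proof}

We say that the solution is a \emph{star} if $\ell_\alpha=\infty$, $uu'<0$ for large $\ell$, $u\to0$, $r'\to1$, and the functions $a$, $v$, $J$, $S$, $r(1-r'^2)$ have finite limits, with $v_\infty<ma_\infty$.

Given a star, divide $a$ and $v$ by $a_\infty$ and set $\omega=v_\infty/a_\infty\in(0,m)$. Take $\phi=(\omega-v)/q$, or $\phi=0$ if $q=0$. We obtain a boson star on $\mathbf R^3$ with
\[
h=\frac{dr^2}{1-2M/r+o(1/r)}+r^2d\Omega^2,\qquad a=1+O(1/r),\qquad E=O(1/r^2),
\]
for some finite $M$. So, to prove Theorem \ref{main}, we look for stars with $N(\alpha)=n$.

\section{Behavior of the solutions for $q\le m$}

In this section $0\le q\le m$. In the first three lemmas we also allow $m=0$. The letters $c,C$ denote positive constants, which may depend on the solution.

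We call the solution \emph{exceptional} if $\lambda=0$ and $u$ is constant. In this case $\mu\equiv m$ by (\ref{equ}), $S\equiv0$ by (\ref{S1}), and $q=m>0$ by (\ref{mu}). For any other solution, analyticity gives $H(\ell)>0$ for $\ell>0$.

\begin{lemma}\label{lemb}
On $(0,\ell_\alpha)$ we have $0<b\le1$, hence $r'\le1$ and $qJ\le r$. Moreover
\begin{equation}\label{X}
(1-b)'\ge-\frac{1-b}r .
\end{equation}
If the solution is not exceptional, then $b<1$. This holds also at $\ell_\alpha$ if the solution extends to that point.
\end{lemma}

\begin{proof}
Put $X=1-b$. By (\ref{b}) and $q\le m$,
\[
X'+\frac{1+b}{2r}X\ge\frac r2\Big(u'^2+\frac\lambda2u^4\Big).
\]
The coefficient of $X$ is positive and $X(0)=0$. Integrating from $s$ to $\ell$ and letting $s\to0$, we get $X(\ell)\ge0$, with strict inequality if $H(\ell)>0$. The remaining claims follow.
\end{proof}

If $\ell_\alpha=\infty$, we shall also use that
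\begin{equation}\label{vol}
\frac1{1+r(\ell)}\int_0^\ell r^2\to\infty .
\end{equation}
This is clear if $r$ is bounded. Otherwise it follows from $\int_0^\ell r^2\ge r(\ell)^3/3$.

There are two stable ways in which a solution can fail to be a star. We say that it \emph{escapes} if, at some point of $(0,\ell_\alpha)$,
\begin{equation}\label{esc}
uu'>0\qquad\text{and}\qquad\mu^2<m^2+\frac\lambda2u^2 .
\end{equation}
We say that it \emph{closes} if $\ell_\alpha<\infty$ and the solution extends to $\ell_\alpha$ with $a>0$, $r'=0$ and $u\ne0$ there.

\begin{lemma}\label{open}
The set of $\alpha$ for which the solution escapes or closes is open. On this set $N$ is finite and locally constant, and no solution is a star.
\end{lemma}

\begin{proof}
We first show that (\ref{esc}), once true, persists up to $\ell_\alpha$. Consider a first point where it fails. Up to that point $r^2auu'$ is increasing, by (\ref{uu}). So at that point $uu'>0$ and $\mu^2=m^2+\lambda u^2/2$. Then $\mu\ge q$ and $\Pi\ge0$. Lemma \ref{lemb} and (\ref{Z}) give $a'/a>E$, and therefore
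\[
\mu'=(q-\mu)E-\mu\Big(\frac{a'}a-E\Big)<0 .
\]
Since $u^2$ is increasing, the function $\mu^2-\lambda u^2/2$ cannot reach $m^2$ from below at this point, a contradiction.

Thus $u$ has no further zeros and does not tend to $0$. Since (\ref{esc}) is an open condition, the claims follow for escaping solutions.

If the solution closes, then $r''(\ell_\alpha)=-rK<0$. So nearby solutions close near $\ell_\alpha$, with the same number of zeros.
\end{proof}

\begin{lemma}\label{noesc}
Assume that the solution does not escape. Then $S\ge0$, $a$ is nondecreasing and $w$ is nonincreasing. If moreover it does not close, then $\ell_\alpha=\infty$, the solution is not exceptional, and $S\ge c$ for large $\ell$.
\end{lemma}

\begin{proof}
Where $uu'\le0$ we have $S\ge H$, by (\ref{S2}). Where $uu'>0$ we have $\mu^2u^2\ge2W$, hence $S'\ge0$. Thus $S\ge0$. It follows that $a'\ge0$, that $w'\le0$ by (\ref{w}), and that $\mu'\le0$ wherever $\mu\ge q$, by (\ref{mu}). In particular $\mu\le\max\{\alpha,q\}$.

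The set $\{\mu\ge m\}=\{w\ge0\}$ is empty or an interval starting at $0$. On it $\Pi$ is nonincreasing, by (\ref{Pi}). Every point with $uu'>0$ lies in this set and satisfies $u'^2\le\Pi\le\Pi(0)$. Hence $|u|\le u_0+C\ell$.

Suppose $\ell_\alpha<\infty$. Then $u$ is bounded. So is $u'$, because $r^2a$ is nondecreasing and (\ref{equ}) gives $(u'^2)'\le C|u'|$. We also have $r'\le1$ and $E\le1/r$. Equation (\ref{eqa}), regarded as a linear equation for $a$, now bounds $a$ and $a'$. Hence the solution extends beyond $\ell_\alpha$, and $r'(\ell_\alpha)=0$. If it is not exceptional, Lemma \ref{lemb} and (\ref{Z}) give $\Pi(\ell_\alpha)<0$, so $u(\ell_\alpha)\neq0$. For an exceptional solution this is obvious. Thus the solution closes.

Now let $\ell_\alpha=\infty$. An exceptional solution would have $J=mu_0^2\int_0^\ell r^2$, which contradicts $qJ\le r$ and (\ref{vol}).

If $uu'\le0$ at some $\ell_1>0$, the first paragraph gives $S\ge H(\ell_1)>0$ on $[\ell_1,\infty)$. Otherwise $u$ is strictly increasing and $S$ is nondecreasing, so it suffices to exclude $S\equiv0$. In that case $\mu^2\equiv m^2+\lambda u^2/2$ and $\mu'\le0$. This forces $\lambda=0$ and $\mu\equiv m$, and then $u$ is constant by (\ref{equ}), a contradiction.
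\end{proof}

Below we use Sturm's criterion in the following form. If $\varphi$ vanishes at the endpoints of a compact interval $I\subset(0,\ell_\alpha)$ and
\begin{equation}\label{sturm}
\int_Ir^2a\left(\varphi'^2+(m^2+\lambda u^2-\mu^2)\varphi^2\right)<0,
\end{equation}
then $u$ has a zero in $I$.

\begin{proposition}\label{alt}
Let $m>0$ and assume that the solution neither escapes nor closes.
\begin{enumerate}
\item[\emph{(a)}] If $w\ge0$ everywhere, then $N(\alpha)=\infty$.
\item[\emph{(b)}] Otherwise the solution is a star.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By (\ref{w}) and Lemma \ref{noesc}, for large $\ell$,
\[
w(\ell)\ge c\int_\ell^\infty\frac a{r^2}.
\]
Since the integral is finite, $r\to\infty$. Since $a'\ge0$ and $r'\le1$, the integral is at least $a(\ell)/r(\ell)$. Therefore
\[
a=o(r),\qquad r^2a(\mu^2-m^2)=\frac{r^2w}a\ge cr .
\]
Let $\ell$ be large, $R=r(\ell)\le\ell$ and $I=[\ell-R/2,\ell]$. On $I$ we have $R/2\le r\le R$, and integration of (\ref{tang}) gives
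\[
m^2\int_Ir^2au^2\le2R\,a(\ell).
\]
For $\varphi(s)=\sin(2\pi(\ell-s)/R)$, the integral in (\ref{sturm}) is then at most $CR\,a(\ell)-cR^2$, which is negative. So $u$ has arbitrarily large zeros.

(b) Choose $\ell_0>0$ with $w(\ell_0)<0$. On $[\ell_0,\infty)$ we have $w\le-c$ and $\mu<m$, hence $uu'\le0$. By (\ref{uu}), $r^2auu'$ is strictly increasing there, so $uu'<0$. We may assume $u>0$ and $u'<0$. The positive function $p=-r^2au'$ satisfies
\[
-p'\ge r^2a(m^2-\mu^2)u\ge c\,\frac{r^2u}a .
\]
From this and (\ref{uu}) we deduce that $p$ is bounded and
\begin{equation}\label{int}
\int_{\ell_0}^\infty\frac{r^2u}a<\infty,\qquad\int_{\ell_0}^\infty r^2a\left(u'^2+(m^2-\mu^2)u^2+\lambda u^4\right)<\infty .
\end{equation}
In particular $H$ and $S=H+pu$ have finite limits. We continue in three steps.

\emph{Step 1: $vu$ and $J$ are bounded, and $\int^\infty r^2u^2<\infty$.} Since $a\ge1$, we have $\mu+a(m^2-\mu^2)\ge c$. So (\ref{int}) gives
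\begin{equation}\label{L2}
\int_0^\ell r^2u^2\le C\,(1+J(\ell)).
\end{equation}
If $q=0$, then $v$ is constant and $vu$ is bounded. If $q>0$, then (\ref{L2}), $qJ\le r$ and (\ref{vol}) show that $u\to0$. Moreover $v'/v=q^2J/(\mu r^2)\ge c/r^2$ and $a\ge v/m$, so
\[
-u'=\frac p{r^2a}\le\frac C{r^2v}\le C\,\frac{v'}{v^2}.
\]
Integration up to infinity gives $u\le C/v$.

In both cases $J'=vr^2u^2/a\le Cr^2u/a$ is integrable. Now (\ref{L2}) completes the step. As consequences, $u\to0$ and
\begin{equation}\label{lapse}
0\le\frac{a'}a=\frac{S/a+\mu J}{r^2}\le\frac C{r^2}.
\end{equation}

\emph{Step 2: $r\to\infty$.} Suppose that $r\to r_\infty<\infty$. The function $r'/a$ is decreasing. Its limit is $0$, since $r'$ is integrable and $a\ge1$. By (\ref{eqr}),
\begin{equation}\label{thr1}
r'(\ell)=a(\ell)\int_\ell^\infty\frac{rK}a\le C\int_\ell^\infty K ,
\end{equation}
which tends to $0$ by (\ref{int}) and Step 1. By (\ref{Z}) and (\ref{lapse}),
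\begin{equation}\label{thr2}
1-b\le C\,(r'+u^2).
\end{equation}
Hence $b\to1$. Therefore $E\to1/r_\infty$, and in particular $q>0$.

Next, $(q^2a^2-v^2)'=2q^2aS/r^2\ge c$. So for large $\ell$ we have $\mu<q$ and $v'/v=qE/\mu\ge E$. It follows that $v\ge ce^{3\ell/(4r_\infty)}$. Since $u\le C/v$ and $|u'|\le C/a\le C/v$, inequalities (\ref{thr1}) and (\ref{thr2}) give
\[
1-b\le Ce^{-3\ell/(2r_\infty)}.
\]
On the other hand, $b<1$ and (\ref{X}) give $1-b\ge ce^{-5\ell/(4r_\infty)}$. This is a contradiction.

\emph{Step 3: conclusion.} Since $u$ is decreasing and $r'\le1$, for large $\ell$ we have
\[
r(\ell)^3u(\ell)^2\le8\int_{\ell-r(\ell)/2}^\ell r^2u^2\le C .
\]
Together with (\ref{con}), (\ref{lapse}) and $E\le C/r^2$, this yields $0\le1-r'^2\le C/r$. So $r'\to1$, and $r(1-r'^2)$, which is monotone by (\ref{mass}), has a finite limit. By (\ref{lapse}), $a$ has a finite limit, and so does the monotone function $v\le ma$. Finally, $w\le-c$ gives $v_\infty<ma_\infty$.
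\end{proof}

\begin{proposition}\label{many}
Let $m>0$. If $\alpha<m$, the solution escapes and $N(\alpha)=0$. Moreover $N(\alpha)\to\infty$ as $\alpha\to\infty$.
\end{proposition}

\begin{proof}
If $\alpha<m$, then $u''(0)>0$, so (\ref{esc}) holds for small $\ell>0$.

For the second claim, replace $(\ell,r,v,E)$ by $(\alpha\ell,\alpha r,v/\alpha,E/\alpha)$. We obtain the same problem with $v(0)=1$ and parameters $(m/\alpha,q/\alpha,\lambda/\alpha^2)$. By continuous dependence, it suffices to show that the solution with
\[
m=q=\lambda=0,\qquad v\equiv1
\]
is global with $r'>0$ and has infinitely many zeros. It cannot escape. It cannot close either, by (\ref{Z}), since $\Pi\ge0$ and $b<1$. So it is global, by Lemma \ref{noesc}.

Suppose that $u$ has a constant sign, say positive, for large $\ell$. With $p=-r^2au'$, equations (\ref{equ}) and (\ref{eqa}) read
\[
p'=\frac{r^2u}a>0,\qquad(r^2a')'=2up' .
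\]
We distinguish two cases.
\begin{enumerate}
\item If $p<0$ for all large $\ell$, then $u$ is increasing and $p'$ is integrable, so $\int^\infty1/a<\infty$. Since $u'\le C/a$, the function $u$ is bounded. Hence $r^2a'$ is bounded and $a\le C\ell$. This contradicts $\int^\infty1/a<\infty$.

\item Otherwise $p\ge c$ for large $\ell$, and $u$ is decreasing. Then $r^2a'\le Cp$, that is, $a'/a\le-Cu'$. So $a$ is bounded by some constant $a_1$. Fix $L>2\pi a_1$. For large $\ell$ we have $r\ge r(\ell)/2$ on $I=[\ell-L,\ell]$, and $\varphi(s)=\sin(\pi(\ell-s)/L)$ satisfies (\ref{sturm}). So $u$ vanishes in $I$, again a contradiction.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of Theorem \ref{main}}

We first describe the solutions close to a star. In the next lemma $q\ge0$ is allowed to exceed $m$.

\begin{lemma}\label{tail}
Assume that $(\alpha_0,q_0)$ gives a star with $k$ zeros. There are $\ell_1>0$ and an open neighborhood $\mathcal U$ of $(\alpha_0,q_0)$ with the following properties. For $(\alpha,q)\in\mathcal U$ we have $\ell_\alpha>\ell_1$, the function $u$ has $k$ zeros in $[0,\ell_1]$, and $uu'<0$ at $\ell_1$. Moreover, exactly one of the following holds:
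\begin{enumerate}
\item[\emph{(A)}] $uu'$ has a first zero $\ell_2\in(\ell_1,\ell_\alpha)$, and there $u=0$ and $\mu<m$;
\item[\emph{(B)}] $uu'$ has a first zero $\ell_2\in(\ell_1,\ell_\alpha)$, and there $u'=0$ and $\mu<m$;
\item[\emph{(C)}] $uu'<0$ on $[\ell_1,\infty)$, and the solution is a star with $k$ zeros.
\end{enumerate}
The subsets of $\mathcal U$ where \emph{(A)} and \emph{(B)} hold are open.
\end{lemma}

\begin{proof}
Let $a_\infty$ and $\omega=v_\infty/a_\infty$ refer to the given star, and fix $m_1\in(\omega,m)$. Along this star, $r^2a|u'|$ is eventually decreasing, so $r^2auu'\to0$.

Given $\eta\in(0,1)$, we can therefore choose $\ell_1$ large, and then $\mathcal U$ small, so that the first assertions hold and, at $\ell_1$,
\[
\frac1r+|u|+|r^2auu'|+|r'-1|+|a-a_\infty|+|\mu-\omega|\le\eta,\qquad q+J+|S|\le C .
\]
In this proof $C$ does not depend on $\eta$ or on the point of $\mathcal U$.

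Consider the maximal interval starting at $\ell_1$ on which
\begin{equation}\label{boot}
uu'<0,\qquad r'>\frac12,\qquad\mu<m_1,\qquad\frac{a_\infty}2<a<2a_\infty .
\end{equation}
On this interval $|u|$ and $r^2a|u'|$ are decreasing, and (\ref{uu}) gives
\[
\int r^2(u'^2+u^2)\le C\eta .
\]
So $J'$ and $S'$ are integrable, and $J+|S|\le C$. It follows that $|a'|+|v'|\le C/r^2$, while $\int r^{-2}\le2\eta$. Hence $a$ and $v$ vary by at most $C\eta$. By (\ref{eqr}), the same is true of $r'/a$.

For small $\eta$, the last three conditions in (\ref{boot}) thus hold with a fixed margin, and the solution can be continued until $uu'$ vanishes. If this happens, we are in case (A) or (B), since $u$ and $u'$ cannot vanish together. Both are open conditions, because $u'(\ell_2)\ne0$ in case (A) and $u''(\ell_2)\neq0$ in case (B).

If $uu'$ never vanishes, the estimates above show that $u\to0$ and that $a,v,J,S$ converge, with $\mu\le m_1$. The right hand side of (\ref{mass}) is integrable, so $r(1-r'^2)$ converges and $r'\to1$. This is case (C).
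\end{proof}

If $q\le m$, then in cases (A) and (B) the solution escapes just after $\ell_2$, by (\ref{uu}). Hence, for $(\alpha,q)\in\mathcal U$ with $q\le m$,
\begin{equation}\label{count}
N(\alpha)=k+1\ \text{ in case (A)},\qquad N(\alpha)=k\ \text{ in cases (B) and (C)},
\end{equation}
and the solution is a star only in case (C).

\subsection{Existence for $q\le m$}

Fix $q\in[0,m]$ and set
\[
\alpha^*=\inf\{\alpha>0:\ N(\alpha)\ge n+1\}.
\]
By Proposition \ref{many}, $m\le\alpha^*<\infty$. Since $N$ is lower semicontinuous, $N(\alpha^*)\le n$. So $N$ is not locally constant at $\alpha^*$. By Lemma \ref{open}, the corresponding solution neither escapes nor closes. By Proposition \ref{alt}, it is a star with $k\le n$ zeros.

By (\ref{count}), $N\le k+1$ near $\alpha^*$. But $N\ge n+1$ at points arbitrarily close to $\alpha^*$. Therefore $k=n$.

\subsection{Existence for $q>m$}

Take first $q=m$, and let $\alpha^*$ be as above. Define
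\[
\alpha_*=\inf\{\alpha\in(0,\alpha^*]:\ \text{every point of }[\alpha,\alpha^*]\text{ gives a star with }n\text{ zeros}\}.
\]
By Proposition \ref{many}, $\alpha_*\ge m$. The solution at $\alpha_*$ is a limit of stars with $n$ zeros. So it neither escapes nor closes, and $N(\alpha_*)\le n$. By Proposition \ref{alt} it is a star, and by (\ref{count}) it has $n$ zeros.

We apply Lemma \ref{tail} at every point of the compact set $[\alpha_*,\alpha^*]\times\{m\}$ and extract a finite subcover. We can use the same $\ell_1$ for all these neighborhoods. Indeed, $\ell_1$ can be replaced by any $\ell_1'>\ell_1$ if we restrict $\mathcal U$ to the open subset where $uu'<0$ on $[\ell_1,\ell_1']$, and this subset contains all points of type (C). So the conclusions of the lemma hold, with $k=n$, in an open set $\mathcal U\supset[\alpha_*,\alpha^*]\times\{m\}$.

By the definitions of $\alpha_*$ and $\alpha^*$, there are $\alpha'<\alpha_*$ and $\alpha''>\alpha^*$ such that:
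\begin{itemize}
\item $[\alpha',\alpha'']\times\{m\}\subset\mathcal U$;
\item $\alpha'$ does not give a star with $n$ zeros;
\item $N(\alpha'')\ge n+1$.
\end{itemize}
Since $\alpha'<\alpha^*$, we have $N(\alpha')\le n$. By (\ref{count}), the point $(\alpha',m)$ is of type (B) and $(\alpha'',m)$ is of type (A).

By openness there is $\delta>0$ such that, for $m<q<m+\delta$, the segment $[\alpha',\alpha'']\times\{q\}$ lies in $\mathcal U$ and its endpoints are of types (B) and (A). These two types define disjoint open sets, which cannot cover the segment. So it contains a point of type (C), that is, a star with $n$ zeros. This completes the proof. \qed

\section{Proof of Theorem \ref{nogo}}

Consider a boson star with $q\ge m$ and $0\le\omega\le m$, with no symmetry assumption. Let
\[
Lf=\dv\left(a^{-1}\nabla f\right),\qquad\kappa=2\max\{2m^2-q^2,0\},\qquad\theta=\frac\kappa{\kappa+q^2}.
\]
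We shall prove that $\inf a\le\theta$. For $q<\sqrt2\,m$ this is statement a). For $q\ge\sqrt2\,m$ we have $\theta=0$. Since $a$ is positive and tends to $1$, we have $\inf a>0$, and statement b) follows.

We start, as in \cite{DPS}, with a bound on the potential which does not depend on $u$. Since $\nabla v=qa\mathbf E$, equation (\ref{sys2}) becomes
\begin{equation}\label{Lv}
Lv=\frac{q^2u^2}a\,v .
\end{equation}
As $v\to\omega$ at infinity, the maximum principle gives
\begin{equation}\label{vbound}
0\le v\le\omega\le m .
\end{equation}

Next we consider the function $w$ defined in (\ref{defw}). By (\ref{Lv}) and (\ref{sys3}),
\[
L(v^2)=2q^2a\left(\mu^2u^2+|\mathbf E|^2\right),\qquad L(a^2)=2a\left(|\mathbf E|^2+2\mu^2u^2-2W\right).
\]
Hence
\[
Lw=2a\left[(q^2-m^2)|\mathbf E|^2+(q^2-2m^2)\mu^2u^2+2m^2W\right].
\]
If $q^2\ge2m^2$, this is nonnegative. If $m^2\le q^2<2m^2$, we use $2m^2W\ge m^4u^2\ge(2m^2-q^2)m^2u^2$. In both cases
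\begin{equation}\label{Lw}
Lw\ge-\frac{\kappa u^2}a\,w .
\end{equation}

Assume by contradiction that $\inf a>\theta$. Choose $m'>m$ with $\theta m'\le m\inf a$, and set $\chi=m'-v$. By (\ref{vbound}), $\chi\ge m'-m>0$. On the set $\{w>0\}$ we have $v>ma\ge\theta m'$. There, by (\ref{Lv}) and (\ref{Lw}),
\[
\dv\Big(\frac{\chi^2}a\nabla\frac w\chi\Big)=\chi Lw-wL\chi\ge\frac{u^2w}a\,(q^2v-\kappa\chi)=\frac{u^2w}a\,(q^2+\kappa)(v-\theta m')\ge0 .
\]
At infinity $w/\chi$ tends to $(\omega^2-m^2)/(m'-\omega)\le0$. So if $w$ were positive somewhere, $w/\chi$ would attain a positive maximum. By the strong maximum principle it would be constant on $\Sigma$, which is impossible. Therefore $w\le0$, that is, $\mu\le m$ on $\Sigma$.

Finally, (\ref{sys1}) gives
\[
\dv\left(a\nabla u^2\right)=2a\left(|\nabla u|^2+(m^2+\lambda u^2-\mu^2)u^2\right)\ge0 .
\]
Since $u\to0$ at infinity, the maximum principle yields $u\equiv0$. This contradiction completes the proof. \qed

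\end{document}
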